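\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Cc}{\mathcal C}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\mg}{\mathfrak m}
\newcommand{\tg}{\mathfrak t}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\de}{\mathrm d}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title{Regular orbits and admissibility of dilation groups}
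\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question, left open by Laugesen, Weaver, Weiss and Wilson, of
whether a closed matrix group that admits a continuous wavelet must have compact
$\varepsilon$-stabilizers at almost every point. The answer is affirmative when
the component group has no nonabelian free subgroup, in particular for all
connected groups and all amenable groups. For these groups we obtain a dichotomy
that expresses admissibility in terms of a matrix Lie algebra. In general the
answer is negative: there are counterexamples in every dimension $n\ge2$, and a
finitely presented one in dimension~$10$. As an application, we obtain a
compactly generated Lie group whose regular representation is type~I and whose
reduced $C^*$-algebra is antiliminary.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the existence of a continuous wavelet for a closed matrix
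group forces almost all orbits of the group to be locally compact, provided that
its component group contains no nonabelian free subgroup, and that this
conclusion can fail at almost every point without that hypothesis.

To be precise, let $H$ be a closed subgroup of $\GL(\Vc)$, where $\Vc=\RR^n$,
with left Haar measure $\de h$ and modular function $\Delta$. The group $H$ is
\emph{admissible} if there is an integrable function $f\ge0$ on $\Vc$ satisfying
the Calder\'on condition
\begin{equation}\label{calderon}
\int_H f(h^{-1}v)\,\de h=1\quad\text{for almost every }v\in\Vc.
\end{equation}
Writing $f=|\widehat\psi|^2$, this means that $\psi$ is a continuous wavelet for
the dilation group $H^\top$. The \emph{$\varepsilon$-stabilizer} of $v\in\Vc$ is
$$H^\varepsilon(v):=\{h\in H\mid \|hv-v\|\le\varepsilon\}.$$
Laugesen, Weaver, Weiss and Wilson \cite{LWWW02} proved that if $H$ is
admissible, then the character $c:=\Delta\cdot|\det|$ is nontrivial and almost
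all isotropy groups are compact. Conversely, they proved that $H$ is admissible
if $c$ is nontrivial and
\begin{equation}\label{LW}
\text{for almost every $v$, the set $H^\varepsilon(v)$ is compact for some
$\varepsilon>0$.}
\end{equation}
They left open whether \eqref{LW} is necessary and, as far as we know, the
question has remained open. We prove that \eqref{LW} is necessary whenever
$H/H_0$ contains no nonabelian free subgroup (Corollary~\ref{cor_LW}). On the
other hand, we construct admissible groups for which almost every point has no
compact $\varepsilon$-stabilizer. One is a free discrete subgroup of
$\GL_2(\RR)$ (Theorem~\ref{plane}), and another is a finitely presented discrete
subgroup of $\GL_{10}(\RR)$ (Theorem~\ref{fp}).

The closest general result is that of F\"uhr \cite{Fu10}, who characterized
admissibility by a measure-theoretic regularity property of the orbit space; see
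\cite{FR26} for a recent extension. That characterization does not decide
whether the individual orbits are locally compact. Explicit criteria were known
for singly generated groups \cite{LSST06}, for classes of abelian groups
\cite{BCFM15}, \cite{ACO16}, and for exponential solvable groups \cite{BCFM15}.
Theorem~\ref{main} gives one for every group covered by Corollary~\ref{cor_LW}.
For an arbitrary closed solvable group, connected or not and with arbitrary
spectrum, it reduces to the injectivity of one linear map
(Corollary~\ref{cor_solv}).

Our method comes from the work of Belti\c t\u a and Belti\c t\u a \cite{BB21} on
linear actions of nilpotent Lie groups. There, an orbit is shown to be locally
compact exactly when an auxiliary isotropy group has closed image under a family
of characters. The isotropy algebra depends rationally on the point, and a
dichotomy follows. We take the auxiliary isotropy group in the Zariski closure
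of $H$. We then enlarge $H$ cocompactly so that the image in question becomes a
linear subspace, hence is always closed, and the rationality argument decides
where the isotropy groups are compact. The counterexamples use Fuchsian groups.
Their orbits return to the initial point along elements whose determinants are
too small to obstruct \eqref{calderon}.

Section~\ref{S2} contains a pointwise form of \eqref{calderon} and the facts on
Fuchsian groups that we need. Section~\ref{S3} constructs the cocompact
enlargement and proves the dichotomy for its isotropy groups. The positive
results and both counterexamples are in Section~\ref{S4}. In Section~\ref{S5} we
draw the consequences for operator algebras of semidirect products.

\subsection*{General notation and terminology}
The Lie algebras of $G,H,M$ are $\gg,\hg,\mg$. The identity component of $H$ is
$H_0$. The isotropy group of $v$ is $H(v)$, with Lie algebra $\hg(v)$. Null sets
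refer to Lebesgue measure, and $\1_E$ is the characteristic function of~$E$. The
modular function is normalized by
$\int\phi(hg)\,\de h=\Delta(g)^{-1}\int\phi(h)\,\de h$. Discrete groups carry
the counting measure. An orbit is \emph{regular} if it is locally compact in its
relative topology. We call $H$ \emph{weakly admissible} if \eqref{calderon}
holds for some Borel function $f\ge0$, not necessarily integrable.

\section{Preliminaries}\label{S2}

This section has two independent parts. The first one rewrites admissibility as
a condition on $\varepsilon$-stabilizers. It is a form of the Hopf decomposition
(compare \cite{Ka10}) and overlaps with \cite{LWWW02} and \cite{Fu10}; we give
proofs because we need the statements on invariant subsets. The second part
lists known results.

\subsection{Proper points and dissipative points}

\begin{definition}
For a closed subgroup $H\subseteq\GL(\Vc)$, the sets of \emph{proper} and of
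\emph{dissipative} points are
\begin{align*}
\Pc(H)&:=\{v\in\Vc\mid H^\varepsilon(v)\text{ is compact for some }
\varepsilon>0\},\\
\Dc(H)&:=\Bigl\{v\in\Vc\ \Big|\ \int_{H^\varepsilon(v)}|\det h|\,\de h<\infty
\text{ for some }\varepsilon>0\Bigr\}.
\end{align*}
\end{definition}

These are Borel sets, invariant under the normalizer of $H$ in $\GL(\Vc)$, and
$\Pc(H)\subseteq\Dc(H)$. Condition \eqref{LW} says that $\Pc(H)$ is conull. By
\cite[Lemma 2.4]{BB21}, one has $v\in\Pc(H)$ if and only if the orbit $Hv$ is
regular and $H(v)$ is compact.

For nonnegative Borel functions $f,u$ on $\Vc$ we set
$$\Phi f(v):=\int_H f(h^{-1}v)\,\de h,\qquad
\Psi u(v)=\Psi_Hu(v):=\int_H u(hv)|\det h|\,\de h.$$
Changes of variables give, for $g\in H$,
\begin{equation}\label{duality}
\Phi f(gv)=\Phi f(v),\qquad \Psi u(gv)=c(g)^{-1}\Psi u(v),\qquad
\int_\Vc u\,\Phi f=\int_\Vc f\,\Psi u.
\end{equation}

\begin{lemma}\label{hopf}
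The following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item If $v\in\Dc(H)$, then $H(v)$ is compact.
\item If $u\ge0$ is integrable, then $\Psi u<\infty$ almost everywhere on
$\Dc(H)$.
\item The group $H$ is weakly admissible if and only if $\Dc(H)$ is conull.
\item If $H$ is weakly admissible and $c$ is nontrivial, then $H$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose an open ball $B\ni v$ with $\Psi\1_B(v)<\infty$. This number is
positive, so $c=1$ on $H(v)$ by \eqref{duality}. Let $U$ be a compact
neighborhood of the identity with $Uv\subseteq B$. If $H(v)$ were noncompact,
there would be infinitely many disjoint sets $Ug_j$ with $g_j\in H(v)$. Each
contributes $c(g_j)\int_U|\det h|\,\de h$ to $\Psi\1_B(v)$, which is a
contradiction.

(ii), (iii) Let $B$ run through a countable base of open balls. The invariant
sets $\{0<\Psi\1_B<\infty\}$ have union $\Dc(H)$. Choose disjoint invariant
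Borel subsets $E_B$ of these sets with the same union, and put
$f:=\1_B/\Psi\1_B$ on $E_B$ and $f:=0$ outside $\Dc(H)$. For $v\in E_B$,
$$\Phi f(v)=\frac1{\Psi\1_B(v)}\int_H\1_B(h^{-1}v)\,c(h)^{-1}\,\de h=1.$$
In particular $H$ is weakly admissible if $\Dc(H)$ is conull.

Now let $E$ be any invariant Borel set and suppose that $\Phi f=1$ almost
everywhere on $E$, for some $f\ge0$. We claim that $\Psi u<\infty$ almost
everywhere on $E$ if $u\ge0$ is integrable. We may assume that $u$ vanishes
outside $E$. Then $\int f\,\Psi u=\int u<\infty$, so $f$ vanishes almost
everywhere on the invariant set $E':=\{\Psi u=\infty\}\subseteq E$. Hence
$|E'|=\int\1_{E'}\Phi f=\int f\,\Psi\1_{E'}=0$, as claimed. The case $E=\Dc(H)$
is (ii). The case $E=\Vc$, $u=\1_B$ completes the proof of (iii).

(iv) Let $f$ satisfy \eqref{calderon} and set
$f_m:=\min(f,m)\1_{\{\|v\|\le m\}}$. Let $E_m$ be the invariant set of points at
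which $\Phi f=1$ and $m$ is the least integer with $\Phi f_m>1/2$. Then
$F_m:=\1_{E_m}f_m/\Phi f_m$ is integrable and $\Phi F_m=\1_{E_m}$. Replacing
$F_m$ by $\Delta(g)^{-1}F_m\circ g$ preserves the last equality and divides the
integral of $F_m$ by $c(g)$. We may thus arrange $\int F_m\le2^{-m}$, and then
$\sum_mF_m$ is an integrable solution of \eqref{calderon}.
\end{proof}

\subsection{Fuchsian groups}
We let $\SL_2^\pm:=\{a\in\GL_2(\RR)\mid|\det a|=1\}$. The quotient
$\SL_2^\pm/\{\pm1\}$ is the isometry group of the hyperbolic plane $\HH^2$,
whose boundary is $\PP^1=\RR\cup\{\infty\}$. For the usual base point $o$ and
the operator norm, $\|a\|^2=e^{d(o,ao)}$. The \emph{critical exponent}
$\delta(\Gamma)$ of a discrete group of isometries is the abscissa of
convergence of $\sum_{\gamma\in\Gamma}e^{-sd(o,\gamma o)}$. It does not change
on passing to a subgroup of finite index.

\begin{lemma}\label{facts}
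Let $\Gamma$ be a discrete group of isometries of $\HH^2$.
\begin{enumerate}[{\rm(i)}]
\item If $\Gamma$ is cocompact and $N$ is an infinite normal subgroup, then
$\delta(N)>1/2$.
\item If $\Gamma$ is nonelementary, then $\delta(\Gamma)$ is the supremum of the
critical exponents of its finitely generated subgroups.
\item If $\Gamma$ is finitely generated and has no parabolic elements, then its
limit set has Hausdorff dimension $\delta(\Gamma)$, and each geodesic ray ending
in the limit set stays at bounded distance from $\Gamma o$. The limit set is
null unless $\Gamma$ is cocompact.
\item If $\Gamma$ is torsion-free and orientation preserving, then the infimum
of $\int|\nabla\phi|^2/\int\phi^2$ over the nonzero compactly supported
Lipschitz functions on $\Gamma\backslash\HH^2$ is $1/4$ if
$\delta(\Gamma)\le1/2$, and is $\delta(\Gamma)(1-\delta(\Gamma))$ otherwise.
\end{enumerate}
\end{lemma}

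\begin{proof}
See \cite{Ja15} for (i), \cite{Su79} for (ii) and (iii), and \cite{Su87} for the
Elstrodt--Patterson--Sullivan formula (iv).
\end{proof}

We also use the following consequence of Marstrand's projection theorem
\cite[Ch.~8--9]{Ma95}. If the Hausdorff dimensions of two Borel sets
$A_1,A_2\subseteq\RR$ have sum greater than~$1$, then $A_1-\lambda A_2$ has
positive measure for almost every $\lambda\in\RR$.

\section{Cocompact hulls and a dichotomy for isotropy groups}\label{S3}

The group constructed here is a version of the syndetic hull of \cite{FG83}. For
abelian groups, a reduction of admissibility to the connected case appears in
\cite{BCFM15}. Standard facts on algebraic groups are taken from \cite{Bo91} and
\cite[Ch.~3]{Zi84}.

\subsection{The hull and its orbits}

\begin{setting}\label{sett}
Let $H\subseteq\GL(\Vc)$ be a closed subgroup such that $H/H_0$ contains no
nonabelian free subgroup. We use the following notation.
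\begin{itemize}
\item $\overline G$ is the group of real points of the Zariski closure of $H$,
and $G:=\overline G_0$. The subgroup $H_1:=H\cap G$ has finite index in $H$.
\item $G':=[G,G]$. This subgroup is closed, since $[\gg,\gg]$ is algebraic.
\item $A$ is the quotient of the connected abelian Lie group $G/G'$ by its
maximal torus. It is a vector group, and $\alpha\colon G\to A$ is the quotient
map.
\item $W\subseteq A$ is the linear span of $\alpha(H_1)$, and
$\beta\colon G\to A/W$ is the map induced by $\alpha$.
\item $M:=\ker\beta$ and $\widetilde H:=HM$.
\end{itemize}
The group $M$ is closed, connected, and normalized by $H$. It contains $H_1$, so
it has finite index in $\widetilde H$.
\end{setting}

\begin{lemma}\label{cocompact}
The space $M/H_1$ is compact and carries an $M$-invariant measure.
\end{lemma}

\begin{proof}
Let $\mathbf G$ be the Zariski closure of $G$. By Chevalley's theorem,
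$[\hg,\hg]$ is the Lie algebra of a connected algebraic group $\mathbf S$. This
group is normalized by $H$, and $S:=\mathbf S(\RR)_0$ is contained in
$H_0\cap G'$. In the linear group $(\mathbf G/\mathbf S)(\RR)$, the image of
$H_0$ is an abelian normal subgroup of the image of $H_1$. A nonabelian free
subgroup of the latter would meet the former trivially, and would therefore give
a nonabelian free subgroup of $H/H_0$. By the Tits alternative \cite{Ti72}, the
image of $H_1$ is virtually solvable. It is Zariski dense, so the connected
group $\mathbf G/\mathbf S$ is solvable and its derived group $\mathbf U$ is
unipotent.

The map $G'/S\to\mathbf U(\RR)$ is a covering of a simply connected group, hence
an isomorphism. The closed subgroup $(H_1\cap G')/S$ contains the image of
$[H_1,H_1]$, so it is Zariski dense in $\mathbf U$. By Malcev's theorem
\cite[Th.~2.1]{Ra72}, the space $G'/(H_1\cap G')$ is compact and has a
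$G'$-invariant probability measure. It follows that $G'H_1$ is closed and that
$G'H_1/H_1$ is compact. The $G'$-invariant probability measure on this space is
unique, hence it is also $H_1$-invariant.

Finally, $G'H_1$ is normal in $M$. The quotient is compact, because
$\ker\alpha/G'$ is a torus and $\alpha(H_1)$ spans $W$. Thus both steps of the
chain $H_1\subseteq G'H_1\subseteq M$ have compact quotients with invariant
measures, and the assertion follows.
\end{proof}

The next lemma is the counterpart of \cite[Th.~4.5]{BB21}. The arithmetic
obstruction that occurs there is absent, since $\beta$ takes values in a vector
group.

\begin{lemma}\label{regular}
For every $v\in\Vc$, the orbit $\widetilde Hv$ is regular and the group $M(v)$
has finitely many components.\end{lemma}

\begin{proof}
The orbit $\overline Gv$ of a real algebraic group is locally closed and is
homeomorphic to $\overline G/\overline G(v)$. Its connected components are the
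$G$-orbits that it contains. The group $G(v)$ has finitely many components.
Hence $\beta(G(v))$ is a subgroup of $A/W$ in which a linear subspace has finite
index, so it is a linear subspace. Therefore $MG(v)=\beta^{-1}(\beta(G(v)))$ is
closed in $G$, and $Mv$ is closed in $Gv$. The same holds at every point of
$\overline Gv$. Being a finite union of $M$-orbits, $\widetilde Hv$ is closed in
$\overline Gv$, hence regular.

Since $G(v)/M(v)\simeq\beta(G(v))$ is simply connected, $M(v)$ has no more
components than $G(v)$.
\end{proof}

\subsection{Compact isotropy groups and rational functions}

\begin{lemma}\label{trace}
For $v\in\Vc$ the following conditions are equivalent.
\begin{enumerate}[{\rm(i)}]
\item The group $M(v)$ is compact.
\item One has $\Tr X^2<0$ for every nonzero $X\in\mg(v)$.
\item No nonzero element of $\mg(v)$ has real spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
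If (i) holds, then $\mg(v)$ consists of skew-symmetric operators for some scalar
product, which gives (ii). Clearly (ii) implies (iii).

Assume (iii) and let $X\in\mg(v)$. The Lie algebra $\gg(v)$ is algebraic, so it
contains the elliptic part $X_e$ in the real Jordan decomposition of $X$. The
group $\exp(\RR X_e)$ is relatively compact in $G$, so it lies in $\ker\beta$.
Hence $X-X_e$ belongs to $\mg(v)$. It has real spectrum, so $X=X_e$. Thus all
one-parameter subgroups of the closed group $M(v)$ are relatively compact. By
Iwasawa's theorem, a connected Lie group is the product of a compact subgroup
and finitely many one-parameter subgroups. So $M(v)_0$ is compact, and
Lemma~\ref{regular} gives (i).
\end{proof}

We denote by $\Omega$ the set of points that satisfy the conditions of
Lemma~\ref{trace}.

\begin{lemma}\label{dichotomy}
Either $\Omega$ contains a nonempty Zariski open subset of $\Vc$, or
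$\Vc\setminus\Omega$ has nonempty interior.
\end{lemma}

\begin{proof}
Fix a scalar product on $\mg$, and let $Q$ be the symmetric operator
representing the form $-\Tr(XY)$. The linear map $\mg\to\Vc$, $X\mapsto Xv$, has
kernel $\mg(v)$. It has maximal rank for $v$ in a nonempty Zariski open set
$\Vc_{\rm gen}$. On that set the orthogonal projection $P(v)$ onto $\mg(v)$ is a
rational function of $v$, by \cite[Lemma 3.9(ii)]{BB21}. A point
$v\in\Vc_{\rm gen}$ lies in $\Omega$ exactly when $P(v)QP(v)+1-P(v)$ is positive
definite, that is, when its leading principal minors $q_1(v),\dots,q_r(v)$ are
positive.

If some $q_i$ vanishes identically or takes a negative value, then
$\Vc\setminus\Omega$ has nonempty interior. Otherwise $\Omega$ contains the
nonempty Zariski open subset of $\Vc_{\rm gen}$ defined by $q_1\cdots q_r\ne0$.
\end{proof}

\section{Main results on admissibility}\label{S4}

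We first show that, in Setting~\ref{sett}, almost all dissipative points are
proper. We then show by two constructions that the hypothesis on $H/H_0$ cannot
be omitted.

\begin{theorem}\label{main}
In Setting~\ref{sett} one has $\Omega\subseteq\Pc(H)\subseteq\Dc(H)$, and
$\Dc(H)\setminus\Omega$ is null. Moreover, exactly one of the following cases
occurs.
\begin{enumerate}[{\rm(i)}]
\item The set $\Omega$ contains a nonempty Zariski open set, and $H$ is weakly
admissible.
\item The set $\Vc\setminus\Omega$ has nonempty interior, and $H$ is not weakly
admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
If $v\in\Omega$, then $\widetilde H(v)$ is compact, and $\widetilde Hv$ is
regular by Lemma~\ref{regular}. So $v\in\Pc(\widetilde H)\subseteq\Pc(H)$.

By Lemma~\ref{cocompact} there is $\theta\ge0$ in $\Cc_c(M)$ with
$\int_{H_1}\theta(mh)\,\de h=1$ for all $m\in M$. Weil's formula then gives
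$$\int_M\phi(m)\,\de m=\int_M\theta(m)\int_{H_1}\phi(mh)\,\de h\,\de m$$
for every Borel function $\phi\ge0$. Fix a continuous integrable function $u>0$
on $\Vc$. We obtain $\Psi_Mu=\Psi_{H_1}\widetilde u$, where
$$\widetilde u(w):=\int_M\theta(m)\,u(mw)\,|\det m|\,\de m$$
is integrable. Since $H_1$ is open in $H$, we have $\Dc(H)\subseteq\Dc(H_1)$.
Lemma~\ref{hopf}(ii) now shows that $\Psi_Mu(v)<\infty$ for almost every
$v\in\Dc(H)$. Every such $v$ belongs to $\Dc(M)$, hence to $\Omega$ by
Lemma~\ref{hopf}(i).

The alternative follows from Lemmas \ref{dichotomy} and \ref{hopf}(iii).
\end{proof}

\begin{corollary}\label{cor_LW}
Let $H\subseteq\GL(\Vc)$ be a closed subgroup such that $H/H_0$ contains no
nonabelian free subgroup. Then $H$ is admissible if and only if $c$ is
nontrivial and \eqref{LW} holds.
\end{corollary}

\begin{proof}
If $H$ is admissible, then $c$ is nontrivial by \cite{LWWW02}, and $\Pc(H)$ is
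conull by Theorem~\ref{main}. The converse is Lemma~\ref{hopf}(iii)--(iv).
\end{proof}

\begin{corollary}\label{cor_solv}
Let $H\subseteq\GL(\Vc)$ be closed and virtually solvable, and let
$\tg\subseteq\mg$ be the set of elements with real spectrum. Then $\tg$ is a
linear subspace, and exactly one of the following cases occurs.
\begin{enumerate}[{\rm(i)}]
\item The map $\tg\to\Vc$, $X\mapsto Xv$, is injective for some $v\in\Vc$. Then
$\Omega$ is nonempty and Zariski open, and $H$ is weakly admissible.
\item There is no such $v$. Then $\Dc(H)$ is null.
\end{enumerate}
\end{corollary}

\begin{proof}
The Lie algebra $\mg$ is solvable. By Lie's theorem, $\tg$ is the common kernel
of the imaginary parts of its weights. By Lemma~\ref{trace}, $\Omega$ consists
of the points $v$ at which the above map is injective. Now apply
Theorem~\ref{main}.
\end{proof}

Corollary~\ref{cor_LW} covers all closed subgroups of $\GL_1(\RR)$. In every
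other dimension there is a counterexample. Fuchsian groups that act
dissipatively on their limit sets are classical; see \cite{Po76} and
\cite{Ka10}. The additional point below is to lift the generators to matrices
that are close to orthogonal projections.

\begin{theorem}\label{plane}
For every $n\ge2$ there is an admissible free discrete subgroup
$H\subseteq\GL_n(\RR)$ for which $\Pc(H)$ is null.
\end{theorem}

\begin{proof}
It suffices to treat $n=2$, since $H$ can be made to act trivially on the other
coordinates. We measure lengths on $\PP^1$ by the angle, so that the total
length is~$\pi$.

Step 1. Construction of $H$.

For a line $\ell$ and $0<\tau<1$, let $\gamma$ have eigenvalue $1$ on $\ell$ and
eigenvalue $\tau$ on $\ell^\perp$. Let $D_\gamma$ and $D_{\gamma^{-1}}$ be the
closed arcs of radius $\arctan\sqrt\tau$ centered at $\ell$ and $\ell^\perp$,
respectively. The derivative of $\gamma$ on $\PP^1$ at the line through a unit
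vector $v$ is $\tau/\|\gamma v\|^2$. Hence each $x\in\{\gamma,\gamma^{-1}\}$
maps the complement of $D_{x^{-1}}$ onto the interior of $D_x$, with derivative
at most~$1$. As $\tau\to0$, this derivative tends to $0$ uniformly away from the
center of $D_{x^{-1}}$.

Let $B_1,B_2,\dots$ be a base of open arcs. We choose such matrices $\gamma_j$,
with parameters $\ell_j$ and $\tau_j$, by induction. The \emph{letters}
$x=\gamma_j^{\pm1}$ have \emph{weight} $w_x:=10^{-j}$. Let $U_j$ be the
complement of the arcs chosen before stage $j$. It is open, nonempty, and stable
under $\ell\mapsto\ell^\perp$. Choose $\ell_j\in U_j$, and take it in $B_j$ if
$B_j$ meets $U_j$. Then choose $\tau_j$ so small that the two new arcs are
disjoint and contained in $U_j$, and that for $x=\gamma_j^{\pm1}$,
$$|D_x|\le w_x,\qquad |x'|\le w_x\text{ on }D_y
\text{ whenever }w_y\ge w_x\text{ and }y\ne x^{-1}.$$
Let $H$ be the group generated by the $\gamma_j$, and let $F:=\bigcap_jU_j$.
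Since $\sum_xw_x=2/9$, the set $F$ has positive measure.

A nonempty reduced word $x_1\cdots x_m$ maps $F$ into $D_{x_1}$. So $H$ is free,
and the sets $hF$, $h\in H$, are pairwise disjoint. Every matrix close enough to
the identity maps $F$ to a set that meets $F$, since $|F|>0$. Hence $H$ is
discrete.

Step 2. The set $HF$ is conull in $\PP^1$.

Apart from the countably many images of endpoints of the arcs, a point outside
$HF$ belongs, for every $m$, to a set $x_1\cdots x_{m-1}D_{x_m}$ with
$x_1\cdots x_m$ reduced. This is seen by repeatedly applying $x^{-1}$ to a point
of $D_x$. Let $s_m(x)$ be the total length of these sets over the words with
$x_1=x$; they all lie in $D_x$. We claim that $s_m(x)\le2^{1-m}w_x$. This holds
for $m=1$, and by induction
$$s_{m+1}(x)\le\sum_{y\ne x^{-1}}s_m(y)\sup_{D_y}|x'|
\le2^{1-m}\Bigl(w_x\sum_yw_y+\sum_{w_y<w_x}w_y\Bigr)
=2^{1-m}\,\frac49\,w_x.$$
Thus $\sum_xs_m(x)\to0$, as required.

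Step 3. Conclusion.

The characteristic function of the cone over $F$ satisfies \eqref{calderon}.
Since $c(\gamma_j)=\tau_j\ne1$, the group $H$ is admissible by
Lemma~\ref{hopf}(iv). Let $v\ne0$ with $\RR v\in F$. Every $B_j$ that contains
$\RR v$ meets $U_j$, so it contains $\ell_j$. Therefore $\ell_j\to\RR v$ along a
subsequence, and along it
$$\|\gamma_jv-v\|\le\operatorname{dist}(v,\ell_j)\to0.$$
Hence $v\notin\Pc(H)$. By invariance and Step 2, $\Pc(H)$ is null.
\end{proof}

The preceding group has infinitely many generators, chosen independently of each
other. The next theorem shows that finiteness assumptions on the group do not
restore \eqref{LW}.

\begin{theorem}\label{fp}
There is an admissible finitely presented discrete subgroup
$H\subseteq\GL_{10}(\RR)$ for which $\Pc(H)$ is null.
\end{theorem}

For the proof we need a normal subgroup of a cocompact Fuchsian group with
critical exponent strictly between $1/2$ and $3/4$. The upper bound will give
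admissibility, and the lower bound will give recurrence. Normal subgroups with
small exponent are studied in \cite{BMT12}. We construct one whose quotient is
again a Fuchsian group.

\begin{setting}\label{pentagon}
Let $\Pi\subseteq\HH^2$ be a compact right-angled pentagon with consecutive
sides $s_0,\dots,s_4$, where $s_1$ and $s_4$ have length $7$. To obtain it,
erect perpendiculars of length $7$ at the ends of a segment $s_0$, and draw the
lines perpendicular to them at their far ends. As the length of $s_0$ increases
from $0$, the angle between these lines decreases from $\pi$ to $0$, so it can
be made equal to $\pi/2$.
\begin{itemize}
\item $L_i$ is the line containing $s_i$, and $r_i$ is the reflection in $L_i$.
\item $\Gamma$ is the cocompact discrete group generated by $r_0,\dots,r_4$. Its
defining relations are $r_i^2=(r_ir_{i+1})^2=1$, with indices modulo $5$.
\item $\Gamma_1:=\langle r_1,\dots,r_4\rangle$, and $\rho\colon\Gamma\to\Gamma_1$
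is the retraction with $\rho(r_0)=1$. We set $N:=\ker\rho$, an infinite group.
\item $\widehat\Gamma$ and $\widehat N$ are the preimages of $\Gamma$ and $N$ in
$\SL_2^\pm$.
\item $K:=\widehat N\times\widehat N\times\ZZ$ acts on
$\Vc_0:=M_2(\RR)\oplus\RR^2$ by
$$(a,b,m)(x,y):=(axb^{-1},\,2^may).$$
\end{itemize}
This identifies $K$ with a discrete subgroup of $\GL(\Vc_0)$, and
$|\det(a,b,m)|=4^m$.
\end{setting}

\begin{lemma}\label{exponent}
One has $1/2<\delta(N)<3/4$.
\end{lemma}

\begin{proof}
The lower bound is Lemma~\ref{facts}(i). Since $\Gamma=N\rtimes\Gamma_1$, the
region $\Xi:=\Gamma_1\Pi$ is a fundamental domain for $N$. Its boundary consists
of the translates of $s_0$ under $\Gamma_1$. The translates under
$\langle r_1,r_4\rangle$ cover $L_0$, so $\Xi$ is bounded by the lines
$\gamma L_0$, $\gamma\in\Gamma_1$, and $N$ is generated by the reflections in
these lines.

The lines $L_2$ and $L_3$ are at distance $7$ from $L_0$. Hence the open
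half-strip of width $7$ along $L_0$ is covered by the translates of $\Pi$ under
$\langle r_1,r_4\rangle$. Each tile has only one side that is a translate of
$s_0$. So the half-strips along the different boundary lines of $\Xi$ lie in
$\Xi$ and are disjoint.

The orientation preserving subgroup $N^+$ of $N$ is torsion-free, and the
surface $\Sigma:=N^+\backslash\HH^2$ is the double of $\Xi$. Let $d$ be the
distance in $\Sigma$ to the union of the gluing lines, and put
$$\eta_1:=\cos\Bigl(\frac\pi2\min(d/7,1)\Bigr),\qquad
\eta_2:=\sin\Bigl(\frac\pi2\min(d/7,1)\Bigr).$$
Let $\phi$ be a compactly supported Lipschitz function on $\Sigma$. The function
$\eta_1\phi$ vanishes outside a union of disjoint open strips, and $\eta_2\phi$
vanishes outside two disjoint copies of the interior of $\Xi$. Each of these
domains is isometric to an open subset of $\HH^2$, so
$\int|\nabla(\eta_i\phi)|^2\ge\frac14\int(\eta_i\phi)^2$ by
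Lemma~\ref{facts}(iv). Since $\eta_1^2+\eta_2^2=1$, the usual localization
identity gives
$$\int|\nabla\phi|^2=\sum_{i=1}^2\int\bigl(|\nabla(\eta_i\phi)|^2
-\phi^2|\nabla\eta_i|^2\bigr)\ge\Bigl(\frac14-\frac{\pi^2}{196}\Bigr)\int\phi^2.$$
The last constant exceeds $3/16$. So $\delta(N)(1-\delta(N))>3/16$, and
$\delta(N)<3/4$.
\end{proof}

The square root taken in the next proof is the device by which one shows that a
Fuchsian group with exponent less than $1/2$ is dissipative on the circle;
compare \cite{Pa77}.

\begin{lemma}\label{dissipative}
The set $\Dc(K)$ is conull in $\Vc_0$.
\end{lemma}

\begin{proof}
Let $B\subseteq M_2(\RR)$ be a compact ball of invertible matrices. If $y\ne0$
and $\|2^may-y\|\le\|y\|/2$, then $4^m\le\frac94\|y\|^2\|ay\|^{-2}$, and for a
given $a$ at most two values of $m$ occur. It therefore suffices to prove that
$\sum_{a,b\in\widehat N}\1_B(axb^{-1})\|ay\|^{-2}$ is finite for almost every
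$x\in B$ and almost every unit vector $y$. Since summable families are square
summable, it is enough to prove that
\begin{equation}\label{sum}
\sum_{a,b\in\widehat N}\bigl|\{x\in B\mid axb^{-1}\in B\}\bigr|
\int_{\|y\|=1}\|ay\|^{-1}\,\de y<\infty.
\end{equation}

Below, $C$ denotes constants independent of $a$ and $b$. The singular values of
$a$ are $\|a\|^{\pm1}$, so the integral in \eqref{sum} is at most
$C\|a\|^{-1}\log(2\|a\|)$. The set in \eqref{sum} is empty unless
$C^{-1}\le\|a\|/\|b\|\le C$. The linear map $x\mapsto axb^{-1}$ has
Hilbert--Schmidt operator norm $\|a\|\|b\|$. Hence that set lies in the
intersection of $B$ with a slab of width $C/(\|a\|\|b\|)$, and its measure is at
most $C\|a\|^{-2}$.

Choose $\sigma$ with $\delta(N)<\sigma<3/4$. The number of $a\in\widehat N$ with
$\|a\|\le T$ is at most $CT^{2\sigma}$. The terms with $T\le\|a\|<2T$ thus
contribute at most $CT^{4\sigma-3}\log(2T)$ to \eqref{sum}. This is summable
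over $T=1,2,4,\dots$
\end{proof}

\begin{lemma}\label{recurrent}
The set $\Pc(K)$ is null in $\Vc_0$.
\end{lemma}

\begin{proof}
Call a sequence $(a_j,b_j)$ of distinct elements of $\widehat N\times\widehat N$
a \emph{return} of $x\in\GL_2(\RR)$ if $a_jxb_j^{-1}\to x$. We write
$\Gamma^+:=\widehat\Gamma\cap\SL_2(\RR)$.

Step 1. Almost every $x$ has a return.

By Lemmas \ref{exponent} and \ref{facts}(ii)--(iii), there is a finitely
generated subgroup $N_0\subseteq N$ whose limit set $\Lambda$ has Hausdorff
dimension greater than $1/2$. For each rotation $k$, Marstrand's theorem shows
that the affine maps $p(\zeta)=\lambda\zeta+t$, $\lambda>0$, satisfying
$\Lambda\cap pk\Lambda\ne\emptyset$ form a set of positive measure. By the
Iwasawa decomposition and Fubini's theorem,
$$E:=\{x\in\GL_2(\RR)\mid\Lambda\cap x\Lambda\ne\emptyset\}$$
has positive measure.

Let $x\in E$. A ray ending in $\Lambda\cap x\Lambda$ stays at bounded distance
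from both $N_0o$ and $xN_0o$. So there are infinitely many pairs
$(a,b)\in\widehat N\times\widehat N$ for which $axb^{-1}$ stays in a bounded
set. The maps $x\mapsto axb^{-1}$ form a discrete volume preserving group
$K_0\subseteq\GL(M_2(\RR))$, and we have shown that $\Psi_{K_0}\1_B(x)=\infty$
for some ball $B$ centered at $0$ with integer radius. By Lemma~\ref{hopf}(ii),
almost every $x\in E$ lies outside $\Pc(K_0)$, that is, has a return.

Since $N$ is normal, the set of matrices with a return is invariant under left
and right multiplication by $\widehat\Gamma$. It is also invariant under nonzero
scalars. By Moore's theorem \cite[Th.~2.2.6]{Zi84}, $\Gamma^+$ acts ergodically
on $\SL_2(\RR)/\Gamma^+$. As $\widehat\Gamma$ contains matrices of determinant
$-1$, that set is conull in $\GL_2(\RR)$.

Step 2. For almost every $(x,\xi)\in\GL_2(\RR)\times\PP^1$, some return of $x$
satisfies $a_j\xi\to\xi$.

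Let $Z(x,\xi)\subseteq\PP^1$ be the set of limits of $a_j\xi$ along returns of
$x$. It is closed, and is nonempty if $x$ has a return. The set of triples
$(x,\xi,\zeta)$ with $\zeta\in Z(x,\xi)$ is a $G_\delta$ set. By normality,
$$Z(t\gamma_1x\gamma_2^{-1},\gamma_1\xi)=\gamma_1Z(x,\xi)
\qquad(\gamma_1,\gamma_2\in\widehat\Gamma,\ t\ne0).$$
So we may assume $\det x=1$, and the formula
$$Z'(g_1,g_2):=g_1^{-1}Z(g_1g_2^{-1},g_1\infty)$$
defines a function on the compact space
$Y:=(\Gamma^+\backslash\SL_2(\RR))^2$. The matrices
$n_t=\bigl(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\bigr)$ act diagonally on
$Y$ from the right, preserving the Haar probability measure, and
$Z'(g_1n_t,g_2n_t)=Z'(g_1,g_2)-t$.

Let $Y_0\subseteq Y$ be the invariant set where $Z'$ is nonempty and does not
contain $\infty$. On $Y_0$ the real function $\min Z'$ is measurable, since its
sublevel sets are projections of Borel sets. The sets
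$\{i\le\min Z'<i+1\}$, $i\in\ZZ$, partition $Y_0$ and have equal measures. Hence
$Y_0$ is null. By Step 1, $\infty\in Z'(g_1,g_2)$ almost everywhere. The map
$(g_1,g_2)\mapsto(g_1g_2^{-1},g_1\infty)$ is a surjective submersion onto
$\SL_2(\RR)\times\PP^1$, so $\xi\in Z(x,\xi)$ almost everywhere.

Step 3. If $y\ne0$ and $\RR y\in Z(x,\RR y)$, then $(x,y)\notin\Pc(K)$.

We use the standard argument for compact group extensions
\cite[Th.~1.4]{Fur81}. Let $\omega$ be the set of limits of $k_j(x,y)$, where
$(k_j)$ runs through the sequences of distinct elements of $K$. This set is
closed and $K$-invariant. Put
$\Theta:=\{t\in\RR^\times\mid(x,ty)\in\omega\}$. Given a return with
$a_j\RR y\to\RR y$, we can choose $m_j$ with $1\le\|2^{m_j}a_jy\|<2$. Hence
$\Theta\ne\emptyset$.

The set $\Theta$ is closed and stable under multiplication by $2^\ZZ$. It is a
semigroup. Indeed, let $t,t'\in\Theta$. Scaling of the second coordinate
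commutes with $K$, so $(x,tt'y)$ lies in the closure of $K(x,ty)$, which is
contained in $\omega$. A nonempty closed subsemigroup of the compact group
$\RR^\times/2^\ZZ$ is a subgroup. So $1\in\Theta$, that is, $(x,y)\in\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fp}]
Writing $[a]$ for the isometry defined by $a\in\SL_2^\pm$, let
$$\Gamma^\sharp:=\{(a,a')\in\SL_2^\pm\times\SL_2^\pm\mid
[a]\in\Gamma,\ [a']=\rho([a])\}.$$
This is a central extension of $\Gamma$ by a group of order $4$, so it is
finitely presented. The group $H:=\Gamma^\sharp\times\Gamma^\sharp\times\ZZ$
acts on $\Vc:=\Vc_0\oplus\RR^2\oplus\RR^2\simeq\RR^{10}$ by
$$\bigl((a,a'),(b,b'),m\bigr)(x,y,z,w):=(axb^{-1},\,2^may,\,a'z,\,b'w).$$
This identifies $H$ with a discrete subgroup of $\GL(\Vc)$, and $K$ with the
subgroup defined by $a'=b'=1$.

The group $\Gamma_1$ has infinite index in $\Gamma$, so its limit set is null by
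Lemma~\ref{facts}(iii). For almost every $z$, the line $\RR z$ therefore lies in
the domain of discontinuity of $\Gamma_1$ and has trivial isotropy group. For
such $z$, if $a'z$ is close enough to $z$, then $a'=1$. The same applies to $w$.
Consequently, for almost every $(z,w)$ and all small $\varepsilon$,
$$H^\varepsilon(x,y,z,w)=K^\varepsilon(x,y).$$
Lemmas \ref{dissipative} and \ref{recurrent} show that $\Dc(H)$ is conull and
$\Pc(H)$ is null. The character $c=4^m$ is nontrivial, so $H$ is admissible by
Lemma~\ref{hopf}(iii)--(iv).
\end{proof}

\begin{remark}
By Lemma~\ref{hopf}, condition \eqref{LW} becomes necessary for all closed
groups if compactness of $H^\varepsilon(v)$ is replaced by finiteness of its
measure $|\det h|\,\de h$. For discrete volume preserving groups the two
conditions coincide. We do not know the least dimension in which there is a
finitely generated counterexample.
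\end{remark}

\section{Application to semidirect products}\label{S5}

Let $H\subseteq\GL(\Vc)$ be discrete, and let $R_H:=\Vc^*\rtimes H$ be the
semidirect product for the contragredient action. The Fourier transform
identifies $C^*_r(R_H)$ with the reduced crossed product
$\Cc_0(\Vc)\rtimes_rH$, and the group von Neumann algebra of $R_H$ with
$L^\infty(\Vc)\rtimes H$. A $C^*$-algebra is \emph{antiliminary} if it has no
nonzero closed ideal of type~I. The following standard arguments show that
dissipative points govern the von Neumann algebra, while proper points govern
the $C^*$-algebra.

\begin{lemma}\label{operator}
Let $H\subseteq\GL(\Vc)$ be discrete.
\begin{enumerate}[{\rm(i)}]
\item If $\Dc(H)$ is conull, then the regular representation of $R_H$ is
type~I.
\item If $\Pc(H)$ is null, then $C^*_r(R_H)$ is antiliminary.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost every point has trivial isotropy group, since the fixed points of each
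$h\ne1$ form a proper subspace.

(i) Let $f$ satisfy \eqref{calderon}. On almost every orbit, $f$ attains its
maximum on a finite nonempty set. Choosing the lexicographically least point of
that set gives a Borel fundamental domain $F$. Then
$L^\infty(\Vc)\rtimes H\simeq
L^\infty(F)\,\overline\otimes\,\mathcal B(\ell^2(H))$.

(ii) Suppose that $\mathcal J$ is a nonzero ideal of type~I, and let
$\mathcal E$ be the faithful conditional expectation onto $\Cc_0(\Vc)$. Choose
$0\ne a\in\mathcal J$ with $a\ge0$. There is a point $v\notin\Pc(H)$ with
trivial isotropy group and $\mathcal E(a)(v)\ne0$. The associated representation
$\pi_v$ on $\ell^2(H)$ is irreducible, and the diagonal entries of $\pi_v(b)$
are the numbers $\mathcal E(b)(hv)$, $h\in H$. Hence $\pi_v(\mathcal J)\ne0$, so
$\pi_v(\mathcal J)$ contains all compact operators. Choose $b$ for which
$\pi_v(b)$ is the projection onto the basis vector at the identity. The
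continuous function $\mathcal E(b)$ equals $1$ at $v$ and vanishes at all other
points of $Hv$. This contradicts $v\notin\Pc(H)$.
\end{proof}

\begin{theorem}\label{typeI}
The following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item If $H\subseteq\GL(\Vc)$ is discrete and virtually solvable, then
$C^*_r(R_H)$ is antiliminary if and only if $H$ is not weakly admissible.
\item For the group $H$ of Theorem~\ref{fp}, the compactly generated Lie group
$R_H$ has type~I regular representation, while $C^*_r(R_H)$ is antiliminary.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case of Corollary~\ref{cor_solv}, the set $\Omega$ is nonempty,
open and invariant, and it consists of regular orbits with finite isotropy
groups. Hence $\Cc_0(\Omega)\rtimes H$ is a nonzero ideal of type~I, by
\cite[Th.~3.3]{Go73}. In the second case $\Pc(H)$ is null, and
Lemma~\ref{operator}(ii) applies. This proves (i). Assertion (ii) follows from
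Theorem~\ref{fp} and Lemma~\ref{operator}.
\end{proof}

\begin{remark}
Assertion (i) is an analogue, for discrete solvable groups, of the dichotomy
proved in \cite[Cor.~4.13]{BB21} for connected abelian groups. Groups that are
not type~I but have type~I regular representation go back to Mackey
\cite{Mac61}; see also \cite{Bl77} for examples built from restricted direct
products.
\end{remark}

\begin{thebibliography}{LWWW02}

\bibitem[ACO16]{ACO16}
\textsc{D.~Arnal, B.~Currey, V.~Oussa},
Characterization of regularity for a connected Abelian action.
\textit{Monatsh. Math.} \textbf{180} (2016), 1--37.

\bibitem[BB21]{BB21}
\textsc{I.~Belti\c t\u a, D.~Belti\c t\u a},
Linear dynamical systems of nilpotent Lie groups.
\textit{J. Fourier Anal. Appl.} \textbf{27} (2021).

\bibitem[Bl77]{Bl77}
\textsc{B.~Blackadar},
The regular representation of restricted direct product groups.
\textit{J. Funct. Anal.} \textbf{25} (1977), 267--274.

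\bibitem[BMT12]{BMT12}
\textsc{P.~Bonfert-Taylor, K.~Matsuzaki, E.C.~Taylor},
Large and small covers of a hyperbolic manifold.
\textit{J. Geom. Anal.} \textbf{22} (2012), 455--470.

\bibitem[Bo91]{Bo91}
\textsc{A.~Borel},
\textit{Linear algebraic groups}. Second edition. Springer, 1991.

\bibitem[BCFM15]{BCFM15}
\textsc{J.~Bruna, J.~Cuf\'\i, H.~F\"uhr, M.~Mir\'o},
Characterizing abelian admissible groups.
\textit{J. Geom. Anal.} \textbf{25} (2015), 1045--1074.

\bibitem[FG83]{FG83}
\textsc{D.~Fried, W.M.~Goldman},
Three-dimensional affine crystallographic groups.
\textit{Adv. Math.} \textbf{47} (1983), 1--49.

\bibitem[F\"u10]{Fu10}
\textsc{H.~F\"uhr},
Generalized Calder\'on conditions and regular orbit spaces.
\textit{Colloq. Math.} \textbf{120} (2010), 103--126.

\bibitem[FR26]{FR26}
\textsc{H.~F\"uhr, N.~Rashidi},
Translation complete subgroups of affine Weyl--Heisenberg groups and their
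generalized wavelet systems. Preprint arXiv:2603.29553.

\bibitem[Fur81]{Fur81}
\textsc{H.~Furstenberg},
\textit{Recurrence in ergodic theory and combinatorial number theory}.
Princeton University Press, 1981.

\bibitem[Go73]{Go73}
\textsc{E.C.~Gootman},
The type of some $C^*$- and $W^*$-algebras associated with transformation
groups. \textit{Pacific J. Math.} \textbf{48} (1973), 93--106.

\bibitem[Ja15]{Ja15}
\textsc{J.~Jaerisch},
A lower bound for the exponent of convergence of normal subgroups of Kleinian
groups. \textit{J. Geom. Anal.} \textbf{25} (2015), 298--305.

\bibitem[Ka10]{Ka10}
\textsc{V.A.~Kaimanovich},
Hopf decomposition and horospheric limit sets.
\textit{Ann. Acad. Sci. Fenn. Math.} \textbf{35} (2010), 335--350.

\bibitem[LSST06]{LSST06}
\textsc{D.~Larson, E.~Schulz, D.~Speegle, K.F.~Taylor},
Explicit cross-sections of singly generated group actions.
In: \textit{Harmonic analysis and applications}, Birkh\"auser, 2006,
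pp.~209--230.

\bibitem[LWWW02]{LWWW02}
\textsc{R.S.~Laugesen, N.~Weaver, G.L.~Weiss, E.N.~Wilson},
A characterization of the higher dimensional groups associated with continuous
wavelets. \textit{J. Geom. Anal.} \textbf{12} (2002), 89--102.

\bibitem[Mac61]{Mac61}
\textsc{G.W.~Mackey},
Induced representations and normal subgroups.
In: \textit{Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960)}, 1961,
pp.~319--326.

\bibitem[Ma95]{Ma95}
\textsc{P.~Mattila},
\textit{Geometry of sets and measures in Euclidean spaces}.
Cambridge University Press, 1995.

\bibitem[Pa77]{Pa77}
\textsc{S.J.~Patterson},
Spectral theory and Fuchsian groups.
\textit{Math. Proc. Cambridge Philos. Soc.} \textbf{81} (1977), 59--75.

\bibitem[Po76]{Po76}
\textsc{Ch.~Pommerenke},
On the Green's function of Fuchsian groups.
\textit{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{2} (1976), 409--427.

\bibitem[Ra72]{Ra72}
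\textsc{M.S.~Raghunathan},
\textit{Discrete subgroups of Lie groups}. Springer, 1972.

\bibitem[Su79]{Su79}
\textsc{D.~Sullivan},
The density at infinity of a discrete group of hyperbolic motions.
\textit{Publ. Math. IH\'ES} \textbf{50} (1979), 171--202.

\bibitem[Su87]{Su87}
\textsc{D.~Sullivan},
Related aspects of positivity in Riemannian geometry.
\textit{J. Differential Geom.} \textbf{25} (1987), 327--351.

\bibitem[Ti72]{Ti72}
\textsc{J.~Tits},
Free subgroups in linear groups.
\textit{J. Algebra} \textbf{20} (1972), 250--270.

\bibitem[Zi84]{Zi84}
\textsc{R.J.~Zimmer},
\textit{Ergodic theory and semisimple groups}. Birkh\"auser, 1984.

\end{thebibliography}
\end{document}
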